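\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Code}{\mathsf{Code}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\ind}{\mathrel{I}}

\title{Cycles in Trace Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The code problem asks whether a finite set of Mazurkiewicz traces is
uniquely decipherable. It is a long-standing problem to determine the
independence graphs for which this is decidable, and the known source
of undecidability is a cycle of length four. We show that short cycles
are not needed: the code problem is undecidable for graphs of
arbitrarily large girth, and in fact for every triangle-free graph with
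two cycles in one connected component. Consequently, the decidable
cases cannot be described by finitely many forbidden induced subgraphs.
More precisely, for graphs of girth at least five we prove the code
problem Turing equivalent to reachability for automata with one
register and $r$ rational multipliers, where $r$ is the largest cycle
rank of a component. This settles all triangle-free graphs except those
of girth at least five with $r=1$. We do not settle these, but we show
that they all pose the same problem, and that a decision procedure for
it would decide whether a regular language contains the representation
of an integer in a given rational base.
\end{abstract}

\section{Introduction}

In trace theory, an execution of a concurrent system is a word in which
neighbouring independent actions may be swapped~\cite{DR95}.
Independence is given by a graph $G$ on the actions, and executions
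form the \emph{trace monoid} $\M(G)$. A set of traces is a \emph{code}
if no trace can be factored into its elements in two ways. The
\emph{code problem} $\Code(G)$ asks whether a given finite subset of
$\M(G)$ is a code.

For free monoids the problem is solved by the algorithm of Sardinas and
Patterson~\cite{SP53}. In~\cite{CR87}, Chrobak and Rytter study how
decidability depends on $G$. The problem is undecidable when $G$ is a
\emph{square}, that is, a cycle of length four: then $\M(G)$ is a
product of two free monoids, and one can encode Post's correspondence
problem. By the work of Aalbersberg and Hoogeboom~\cite{AH89}, it is
decidable when $G$ has no induced square and no induced path on four
vertices.

Hoogeboom and Muscholl~\cite{HM97} improve both bounds; see also
Matiyasevich~\cite{Mat97}. They prove decidability for the path on four
vertices, by a method which extends to forests, and they give an
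undecidable graph without an induced square. To our knowledge, however,
all undecidable graphs found so far contain a square, possibly with a
chord. This leaves open whether undecidability requires a square at
all, and whether the boundary is given by finitely many forbidden
induced subgraphs, as it is for the problems classified in~\cite{AH89}.

In this paper we answer both questions negatively. The smallest of our
examples is shown in Figure~\ref{fig:theta}. We first explain
informally why long cycles matter.

\begin{figure}[t]
\centering
\begin{tikzpicture}[every node/.style={circle,fill,inner sep=1.6pt}]
\node (l) at (0,0) {};   \node (m) at (1.8,0) {};
\node (r) at (3.6,0) {};
\node (a) at (1,.9) {};  \node (b) at (2.6,.9) {};
\node (c) at (1,-.9) {}; \node (d) at (2.6,-.9) {};
\draw (l)--(m)--(r);
\draw (l)--(a)--(b)--(r);
\draw (l)--(c)--(d)--(r);
\end{tikzpicture}
\caption{An independence graph of girth five whose code problem is
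undecidable.}
\label{fig:theta}
\end{figure}

When two factorizations of one trace are compared, one of them may run
ahead by a large power of a letter $a$, as long as the other letters
being read commute with $a$. The exponent acts as a register. Now let
$a$ commute with $b$, let $\rho$ commute with $a$, and let $\sigma$
commute with $b$. If $ab^2$ is a codeword, then the identity
\[
  \rho\,(ab^2)^m\,\sigma=(\rho\,a^m)\,(\sigma\,b^{2m})
\]
moves the register from $a$ to $b$ and doubles it. A code has at most
one element over $\{a,b\}$, because any two such elements commute. Each
edge therefore has one exchange rate, and crossing it backwards undoes
the multiplication. In a forest all rates can be removed by a change of
units. On a cycle the product of the rates survives, so that each
independent cycle provides one multiplier. Two multipliers suffice to
simulate a Minsky machine.

\paragraph*{Structure of the paper}

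Section~\ref{sec:background} introduces traces and the problem
$\Reach_r$ of reachability with one register and $r$ multipliers. The
\emph{cycle rank} of a connected graph is the number of edges outside a
spanning tree, and we write $r(G)$ for the largest cycle rank of a
component of $G$. For $G$ of girth at least five, we prove the Turing
equivalence
\[
  \Code(G)\ \equiv\ \Reach_{r(G)}.
\]
Section~\ref{sec:transfers} turns register automata into sets of
traces, which gives undecidability. Section~\ref{sec:upper} gives the
converse reduction.

The case $r(G)=1$ is where our classification of triangle-free graphs
falls short: we do not know whether $\Reach_1$ is decidable.
Section~\ref{sec:base} relates it to rational base numeration.
Figure~\ref{fig:summary} collects the results.

\begin{figure}[t]
\centering
\begin{tabular}{lll}
triangle-free graph $G$ & $\Code(G)$ & \\ \hline
contains a square & undecidable & \cite{CR87} \\
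no square, $r(G)=0$ & decidable & cf.~\cite{HM97,Mat97} \\
no square, $r(G)=1$ & equivalent to $\Reach_1$
  & Thms.~\ref{th:lower}, \ref{th:upper} \\
no square, $r(G)\ge2$ & undecidable & Thm.~\ref{th:lower}
\end{tabular}
\caption{The code problem for triangle-free independence graphs.}
\label{fig:summary}
\end{figure}

\section{Traces, Codes, and Register Automata}\label{sec:background}

\paragraph*{Traces}

An \emph{independence graph} is a finite simple graph $G=(\Sigma,I)$.
Its vertices are called \emph{letters}. Two letters are
\emph{dependent} if they are not adjacent; in particular, every letter
is dependent on itself. The monoid $\M(G)$ is the quotient of
$\Sigma^*$ by the relations $ab=ba$ for adjacent $a,b$. Its unit is
denoted $1$, and the length of a trace $u$ is denoted $|u|$. We write
$u\ind v$ if every letter of $u$ is adjacent to every letter of $v$. In
that case $u$ and $v$ have no letter in common.

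We use three standard facts~\cite{DR95}.
\begin{enumerate}
\item $\M(G)$ is cancellative.
\item Two words represent the same trace iff they have the same
projection to every pair of dependent letters. Thus the relative order
of occurrences of dependent letters is determined by the trace.
\item (Levi's lemma.) If $xx'=yy'$, then $x=zu$ and $y=zv$ for some
traces $z,u,v$ with $u\ind v$.
\end{enumerate}

Call $x$ and $y$ \emph{compatible} if $xx'=yy'$ for some $x',y'$. This
is equivalent to the conclusion of Levi's lemma, and hence decidable.
We call $(u,v)$ the \emph{lag} of $(x,y)$. It is unique: each letter
occurs in $z$ the smaller of the numbers of times it occurs in $x$ and
in $y$, and by~(2) a prefix of $x$ is determined by its letter counts.
By cancellation, $xx'=yy'$ iff $ux'=vy'$.

The \emph{girth} of a graph is the length of a shortest cycle, and is
infinite for forests.

\begin{lem}\label{le:girth}
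Let $G$ have girth at least five.
\begin{enumerate}
\item The neighbours of a letter are pairwise dependent.
\item Two distinct letters have at most one common neighbour.
\item If $u\ind v$, then $u$ or $v$ is a power of a single letter.
\end{enumerate}
\end{lem}

\begin{proof}
A failure of (1) gives a triangle, and a failure of (2) or (3) gives a
square.
\end{proof}

\paragraph*{Codes}

A set $C\subseteq\M(G)$ is a \emph{code} if different finite sequences
over $C$ have different products. We call the elements of $C$
\emph{codewords}, whether or not $C$ is a code. In $\Code(G)$ the graph
is fixed, and the input is a finite set $C$.

An injective morphism $\M(H)\to\M(G)$ reduces $\Code(H)$ to $\Code(G)$.
This applies in particular when $H$ is an induced subgraph of $G$.

\paragraph*{Register automata}

A \emph{register automaton with $r$ multipliers} consists of positive
rationals $\lambda_1,\dots,\lambda_r$, finitely many states, and
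finitely many transitions. Each transition carries one of the
instructions
\[
  n\mapsto n+c\quad(c\in\mathbb Z),\qquad
  n\mapsto\lambda_i n,\qquad n\mapsto\lambda_i^{-1}n .
\]
The register holds a number $n\in\Nat$, and a transition may be taken
only if its result is in $\Nat$. The problem $\Reach_r$ asks, given
such an automaton and states $s_0,s_f$, whether there is a run from
$(s_0,0)$ to $(s_f,0)$. The multipliers are part of the input. Other
initial and final values can be prescribed by adding and subtracting
constants.

An \emph{affine rule} is a transition $n\mapsto\lambda n+c$, with
$c\in\mathbb Q$, which may be taken when its result is in $\Nat$ and a
guard of the form ``$n\ge g$ and $n\equiv d\pmod N$'' holds. We call
$\lambda$ its \emph{slope}.

\begin{lem}\label{le:affine}
Reachability for automata whose transitions are affine rules with
slopes in $\{1,\lambda_1^{\pm1},\dots,\lambda_r^{\pm1}\}$ reduces to
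$\Reach_r$.
\end{lem}

\begin{proof}
Let $N$ be a common multiple of all moduli. Write $n=Nm+d$ with
$0\le d<N$, and keep $d$ in the state and $m$ in the register.
Congruences are then checked in the state, and lower bounds by
subtracting a constant and adding it back.

After guessing the new residue $d'$, a rule becomes
$m\mapsto\lambda m+c'$ with $c'=(\lambda d+c-d')/N$. Let $\lambda=p/q$
in lowest terms. To execute this rule, guess $i\in\{0,\dots,q-1\}$ with
$\lambda i+c'\in\mathbb Z$, subtract $i$, multiply by $\lambda$, and
add $\lambda i+c'$. The multiplication forces $i=m\bmod q$, so some
guess succeeds iff $\lambda m+c'\in\Nat$.
\end{proof}

The following is classical. The encoding of two counters in one
register is due to Minsky~\cite[Ch.~14]{Min67}.

\begin{prop}\label{pr:minsky}
$\Reach_0$ is decidable, and $\Reach_r$ is undecidable for $r\ge2$.
\end{prop}

\begin{proof}
Without multipliers we have a one-counter automaton, and reachability
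is an instance of emptiness for pushdown automata.

It is undecidable whether a two-counter machine halts when started with
both counters zero~\cite{Min67}. Represent counter values $i,j$ by
$n=2^i3^j$, and begin by adding $1$ to the register. Increments and
decrements are multiplications by $2^{\pm1}$ and $3^{\pm1}$. Zero tests
are congruences modulo $2$ and $3$, which Lemma~\ref{le:affine} allows.
At the halting state, add a loop which subtracts $1$.
\end{proof}

\section{Transfers}\label{sec:transfers}

We now simulate register automata by sets of traces. The finite control
will be written with letters that commute only with the letter holding
the register. In the graph, such letters are \emph{leaves}, that is,
vertices with one neighbour. The first lemma says that they can be
added freely.

\begin{lem}\label{le:leaves}
Let $G=(\Sigma,I)$ have girth at least five and minimum degree at least
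two. Let $H$ be obtained by attaching finitely many leaves to vertices
of $G$. Then there is an injective morphism $h:\M(H)\to\M(G)$.
\end{lem}

\begin{proof}
For every $a\in\Sigma$ choose two distinct neighbours $a',a''$ in $G$.
By Lemma~\ref{le:girth} they are dependent, and $a$ is their only
common neighbour. Put $h(a)=a^2$. If $\omega$ is the $j$-th leaf at
$a$, where $j\ge1$, put
\[
  h(\omega)=(a'a'')^{j+1}a''a' .
\]
Adjacent letters have commuting images, so $h$ is a morphism.

We claim that a letter $e\in\Sigma$ is a prefix of $t\in\M(H)$ iff
$e^2$ is a prefix of $h(t)$. One direction is clear. For the other,
write $t$ as a word, and let $x$ be its first letter whose image
contains $e$. If $x$ were a leaf, then a letter different from $e$ and
dependent on $e$ would lie between the first two occurrences of $e$ in
$h(t)$. Hence $x=e$. For each earlier letter $y$, the image $h(y)$
consists of neighbours of $e$. If $y\in\Sigma$, then $y$ is adjacent to
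$e$. If $y$ is a leaf at $a$, then $e$ is a common neighbour of $a'$
and $a''$, so $e=a$ and again $y$ is adjacent to $e$. This proves the
claim.

Suppose that $h(t)=h(t')$ with $t\ne t'$ and $|t|+|t'|$ minimal. Both
traces are nonempty, and by cancellation no letter is a prefix of both.
By the claim, neither has a prefix in $\Sigma$. So they begin with
different leaves $\omega,\omega'$, and $h(\omega)$, $h(\omega')$ are
compatible.

If the two leaves are attached to the same vertex, then their images
are words over the same two dependent letters. Neither word is a prefix
of the other, which contradicts compatibility. Otherwise each image
contains a letter which the other lacks. Let $(u,v)$ be their lag. The
suffix $u$ of $h(\omega)$ contains all occurrences of one of its two
letters, so it contains both letters. The same holds for $v$ and
$h(\omega')$. This contradicts Lemma~\ref{le:girth}(3).
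\end{proof}

Next we let the control of a register automaton walk along the edges of
the graph.

\begin{defi}
A \emph{walking automaton} on $G$ consists of the following data.
\begin{itemize}
\item A positive integer $\mu(a,b)$ for each ordered pair of adjacent
letters.
\item A finite set of states, where each state $s$ is placed on a
directed edge $(s^-,s^+)$ of $G$.
\item A finite set of \emph{rules} $(s,c,t)$, where $s,t$ are states
with $s^+=t^-$, and $c\in\mathbb Z$.
\end{itemize}
For $m,m'\in\Nat$, the rule $(s,c,t)$ leads from $(s,m)$ to $(t,m')$ if
\begin{equation}\label{eq:rule}
  \mu(t^-,t^+)\,m'=\mu(s^+,s^-)\,m+c .
\end{equation}
\end{defi}

\begin{lem}\label{le:walk}
If $G$ is connected and has cycle rank $r\ge1$, then $\Reach_r$ reduces
to the question whether $(s_f,0)$ is reachable from $(s_0,0)$ in a
walking automaton on $G$.
\end{lem}

\begin{proof}
Choose a spanning tree and let $a_1b_1,\dots,a_rb_r$ be the remaining
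edges. Put $\mu=1$ on both directions of every tree edge. Writing
$\lambda_i=p_i/q_i$ in lowest terms, put $\mu(a_i,b_i)=q_i$ and
$\mu(b_i,a_i)=p_i$.

Place all states of the register automaton on one directed tree edge
$e$. We replace each transition by a chain of rules, through fresh
states, along a walk whose first and last edge is $e$.

For $n\mapsto n+c$, take the walk consisting of $e$, its reverse, and
$e$, with constants $c$ and $0$. For $n\mapsto\lambda_in$, take a walk
which uses $(a_i,b_i)$ once and otherwise only tree edges, with all
constants $0$. By~\eqref{eq:rule}, entering $(a_i,b_i)$ divides the
register exactly by $q_i$, leaving it multiplies the register by $p_i$,
and the other steps have no effect. For $n\mapsto\lambda_i^{-1}n$, use
$(b_i,a_i)$ instead.
\end{proof}

In the next definition the rules of a run are grouped into overlapping
pairs, so that two factorizations stay out of step. This device is
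familiar from reductions of Post's correspondence problem to code
problems.

\begin{defi}[from walking automata to codewords]\label{de:code}
Let a walking automaton on $G$ and states $s_0,s_f$ be given. Form $H$
by attaching to $G$
\begin{itemize}
\item a leaf $\rho$ at $s^+$ for each rule $\rho=(s,c,t)$, with
\emph{source} $s$ and \emph{target} $t$;
\item a leaf $\alpha$ at $s_0^-$, with target $s_0$ and no source;
\item a leaf $\beta$ at $s_f^+$, with source $s_f$ and no target;
\item a leaf $\gamma$ at $s_f^-$, with neither source nor target.
\end{itemize}
For a rule $\rho=(s,c,t)$ attached at $a$, put
\[
  L(\rho)=\rho\,a^{\max(c,0)},\qquad R(\rho)=\rho\,a^{\max(-c,0)} .
\]
Also put $L(\alpha)=\alpha$ and $R(\beta)=\beta\gamma$. The set
$C\subseteq\M(H)$ consists of
\begin{enumerate}
\item the \emph{transfers} $T_{ab}=T_{ba}=a^{\mu(a,b)}b^{\mu(b,a)}$,
one for each edge $ab$ of $G$;
\item the traces $\alpha$ and $\beta\gamma$;
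\item the traces $L(\omega)R(\omega')$ for which the target of $\omega$
is the source of $\omega'$.
\end{enumerate}
\end{defi}

\begin{prop}\label{pr:code}
Let $G$ be triangle-free. The set $C$ is not a code iff $(s_f,0)$ is
reachable from $(s_0,0)$.
\end{prop}

\begin{proof}
Call $\omega_0,\dots,\omega_n$ a \emph{chain} if $\omega_0=\alpha$,
$\omega_n=\beta$, and for each $i<n$ the target $s_i$ of $\omega_i$ is
the source of $\omega_{i+1}$. Let $a_i$ be the letter to which
$\omega_i$ is attached, so that $s_i$ is placed on $(a_i,a_{i+1})$. For
$0<i<n$, let $c_i$ be the constant of the rule $\omega_i$. Consider two
sequences of codewords
\begin{equation}\label{eq:two}
\begin{aligned}
  &\alpha,\ U_0,\ L(\omega_1)R(\omega_2),\ U_2,\
    L(\omega_3)R(\omega_4),\ \dots\\
  &L(\omega_0)R(\omega_1),\ U_1,\ L(\omega_2)R(\omega_3),\ U_3,\ \dots
\end{aligned}
\end{equation}
where $U_0,\dots,U_{n-1}$ are possibly empty sequences of transfers.
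The row containing $U_{n-1}$ ends with $\beta\gamma$, and the other row
ends with $L(\omega_{n-1})R(\omega_n)$. A run from $(s_0,0)$ to
$(s_f,0)$ is the same as a chain together with numbers
$m_0,\dots,m_{n-1}\in\Nat$ such that $m_0=m_{n-1}=0$ and
\begin{equation}\label{eq:balance}
  \mu(a_i,a_{i-1})\,m_{i-1}+\max(c_i,0)
  =\mu(a_i,a_{i+1})\,m_i+\max(-c_i,0)
\end{equation}
for $0<i<n$.

Given such a run, let $U_i$ consist of $m_i$ copies of
$T_{a_ia_{i+1}}$. Its product is a power of $a_i$ followed by a power
of $a_{i+1}$. Since $a_i$ commutes with $\omega_i$, the product of
either row of~\eqref{eq:two} is
\[
  \alpha\,(\omega_1a_1^{k_1})\cdots
  (\omega_{n-1}a_{n-1}^{k_{n-1}})\,\beta\gamma ,
\]
where $k_i$ is the common value of the two sides of~\eqref{eq:balance}.
The rows begin with different codewords, so $C$ is not a code.

Conversely, take two different sequences over $C$ with the same product
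$t$. By cancellation we may assume that their first codewords differ.
Suppose that one of these is a transfer $T_{ab}$. As $H$ is
triangle-free, the letters which are prefixes of $t$ are then exactly
$a$ and $b$. Every codeword other than a transfer begins with a leaf of
$H$ not in $G$, so the other sequence also begins with $T_{ab}$. Hence
neither first codeword is a transfer.

The new leaves are pairwise dependent, so the two sequences project to
the same word over them. Transfers project to the empty word. The other
codewords have distinct projections, and $\alpha$ is the only one which
is a proper prefix of another. So the sequences begin with $\alpha$ and
with some $L(\alpha)R(\omega_1)$.

Whenever one projection is ahead by a rule $\omega_i$, the next
codeword in the other sequence which is not a transfer has the form
$L(\omega_i)R(\omega_{i+1})$. Eventually some $\omega_n$ equals
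$\beta$, and this is matched by the codeword $\beta\gamma$. Thus the
two sequences have initial segments of the form~\eqref{eq:two} for some
chain.

Let $e$ be a letter of $G$ other than $a_i$ and $a_{i+1}$. It is
dependent on $\omega_i$ and $\omega_{i+1}$, so the number of its
occurrences between them is the same in both rows. In the row
containing $L(\omega_i)R(\omega_{i+1})$ this number is zero. Therefore
$U_i$ consists of some number $m_i$ of copies of $T_{a_ia_{i+1}}$.

For $0<i<n$, the letter $a_i$ is dependent on $\omega_{i-1}$ and
$\omega_{i+1}$. Counting its occurrences between these two leaves in
both rows gives~\eqref{eq:balance}. Counting $a_0$ before $\omega_1$
gives $m_0=0$. Counting $a_n$ between $\omega_{n-1}$ and $\gamma$ gives
$m_{n-1}=0$. We have found a run.
\end{proof}

\begin{thm}\label{th:lower}
If $G$ has girth at least five and $r(G)\ge1$, then $\Reach_{r(G)}$
reduces to the complement of $\Code(G)$. In particular, $\Code(G)$ is
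undecidable if $r(G)\ge2$.
\end{thm}

\begin{proof}
Take a component of cycle rank $r(G)$ and repeatedly delete vertices of
degree one. This gives a connected induced subgraph with the same cycle
rank and minimum degree at least two. Apply Lemma~\ref{le:walk},
Proposition~\ref{pr:code} and Lemma~\ref{le:leaves} to it. The last
statement follows from Proposition~\ref{pr:minsky}.
\end{proof}

\section{Deciphering with One Register}\label{sec:upper}

We now show that transfers account for all the computational power of
these monoids. As in~\cite{SP53}, we follow the lag between two partial
factorizations. The idea of compressing it to one counter, using that a
code has at most one element over two commuting letters, goes back to
the treatment of the path in~\cite{HM97}. Here we also keep track of
what happens around cycles.

Throughout this section, $G$ has girth at least five and
$C\subseteq\M(G)$ is finite and nonempty. If $1\in C$, or if two
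distinct codewords commute, then $C$ is not a code. We exclude these
cases. Then for each edge $ab$, at most one codeword has the form
$a^pb^q$ with $p,q\ge0$. Let $\ell$ be the largest length of a
codeword.

A pair $(u,v)$ is \emph{solvable} if $uX=vY$ for some products $X,Y$ of
codewords. Its \emph{cost} is the least total number of codewords in
such $X$ and $Y$. Cancelling a common prefix or swapping the two sides
preserves solvability and cost. The set $C$ is not a code iff there are
distinct compatible codewords whose lag is solvable.

\begin{defi}
A \emph{position} is a tuple $(a,k,w,v)$ with $a\in\Sigma$, $k\ge1$,
$|w|\le\ell$, $|v|\le2\ell$ and $a^kw\ind v$. It \emph{represents} the
pairs $(a^kw,v)$ and $(v,a^kw)$. It is \emph{small} if $k\le\ell$, and
\emph{large} otherwise.
\end{defi}

Every lag other than $(1,1)$ whose sides have length at most $\ell$ is
represented by a small position: split off a first letter from a
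nonempty side. We fix such a position for the lag of each pair of
distinct compatible codewords, and call these positions \emph{initial}.

\begin{defi}[moves]\label{de:moves}
The moves from a position $(a,k,w,v)$ are the following.
\begin{enumerate}
\item If $v=1$, choose $c\in C$ compatible with $a^kw$. If the lag of
$(a^kw,c)$ is $(1,1)$, \emph{accept}. Otherwise go to a position
representing this lag, as specified below.
\item If $v\ne1$ and $w=a^i$ with $i\ge0$, choose $c\in C$ compatible
with $v$. Go to $(a,k+i,c',v')$, where $(c',v')$ is the lag of $(c,v)$.
\item If $v\ne1$ and $w$ is not a power of $a$, then $v=b^m$ for a
letter $b$, by Lemma~\ref{le:girth}(3).
\begin{enumerate}
\item If $k\le\ell$, go to $(b,m,1,a^kw)$.
\item If $k>\ell$ and $a^p\in C$, go to $(a,k-p,w,v)$.
\item If $k>\ell$ and $a^pb^q\in C$ with $p,q\ge1$, let $j$ be least
with $k-jp\le\ell$. Go to $(b,\,m+jq,\,1,\,a^{k-jp}w)$.
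\end{enumerate}
\end{enumerate}
\end{defi}

In move~(1) the lag consists of a suffix of $a^kw$ and a suffix of $c$.
It therefore has the form $(a^{k'}w',v')$ with $k'\ge0$ and
$|w'|,|v'|\le\ell$, so a representing position exists. If $k\le\ell$,
we fix any one. If $k>\ell$, projection to the dependent pairs
containing $a$ shows that $c=a^ic_0$ with $c_0\ind a$. The lag is then
$(a^{k-i}w',v')$, where $(w',v')$ is the lag of $(w,c_0)$, and we go to
$(a,k-i,w',v')$. For $k>\ell$, neither the admissible choices of $c$
nor the resulting $i,w',v'$ depend on $k$.

\begin{lem}\label{le:forced}
Suppose that $a^kw\ind b^m$, where $m\ge1$, $k>\ell$, and $w$ is not a
power of $a$. If $c\in C$ and $b^mc$ is compatible with $a^kw$, then
$c=a^pb^q$ for some $p,q\ge0$.
\end{lem}

\begin{proof}
Write $a^kw=zu$ and $b^mc=zv$ with $u\ind v$. The letter $b$ does not
occur in $z$, so $|z|\le|c|<k$. The letters of $a^kw$ are neighbours of
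$b$, and hence pairwise dependent. It follows that $z=a^p$ with $p<k$.
Thus $u$ contains $a$ and a second letter. Their only common neighbour
is $b$, so $v$ is a power of $b$.
\end{proof}

\begin{lem}\label{le:moves}
A position represents a solvable pair iff some sequence of moves from
it accepts.
\end{lem}

\begin{proof}
Every move appends codewords, cancels a common prefix, and possibly
swaps the sides. For move~(2), note that the prefix cancelled from $c$
and $v$ commutes with $a$. So an accepting sequence gives a solution.

Conversely, let $a^kwX=vY$ be a solution of least cost. We find a move
which accepts or lowers the cost, except in case~(3a). That move only
swaps the sides and leads to case~(2), so the lemma follows by
induction.

In case~(1), $Y$ is nonempty, and we choose its first codeword.

In case~(2), $X$ is nonempty because $v$ contains a letter other than
$a$. Let $c$ be its first codeword, and write $a^{k+i}c=zu'$ and
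$v=zv'$ with $u'\ind v'$. Since $z\ind a$, the trace $z$ is a prefix of
$c$. Writing $c=zc'$, we get $u'=a^{k+i}c'$. So move~(2) with this $c$
is available and lowers the cost.

In case~(3) with $k>\ell$, the product $Y$ must contain $a$. By
Lemma~\ref{le:forced}, its first codeword is the unique codeword
$a^pb^q$. The lemma puts no bound on $m$, so after cancellation it
applies again as long as the exponent of $a$ exceeds $\ell$. If $p=0$,
this shows that $Y$ is a power of $b$, which is impossible. If $q=0$,
move~(3b) lowers the cost. If $p,q\ge1$, then $Y$ begins with the $j$
copies of $a^pb^q$ used by move~(3c), and that move lowers the cost.
\end{proof}

\begin{thm}\label{th:upper}
If $G$ has girth at least five, then $\Code(G)$ is decidable with an
oracle for $\Reach_{r(G)}$.
\end{thm}

\begin{proof}
A move from a large position does not accept, and it keeps the letter
$a$ in the same component $K$ of $G$. We simulate these moves by affine
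rules.

Choose a spanning tree of $K$. Choose positive integers $\nu(a)$, for
$a\in K$, such that
\[
  \nu(a)\,p=\nu(b)\,q
\]
whenever $ab$ is a tree edge and $a^pb^q\in C$ with $p,q\ge1$. This is
done by solving outwards from a root and clearing denominators. We
store the position $(a,k,w,v)$ as the state $(a,w,v)$ with register
value $n=\nu(a)k$. There are finitely many states. Every rule is
guarded by $n\ge\nu(a)(\ell+1)$.

Moves (1), (2) and (3b) add a constant to $n$. For move~(3c), we use
one rule for each $k'$ with $\ell-p<k'\le\ell$. It has the additional
guard $n\equiv\nu(a)k'\pmod{\nu(a)p}$, leads to the state
$(b,1,a^{k'}w)$, and acts by
\[
  n\ \mapsto\ \frac{\nu(b)\,q}{\nu(a)\,p}\,\bigl(n-\nu(a)k'\bigr)
  +\nu(b)\,m .
\]
On a tree edge the slope is $1$. On any other edge, the slopes for the
two directions are determined by its unique codeword and are inverse to
each other. So at most $r(G)$ multipliers occur. By
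Lemma~\ref{le:affine}, the oracle decides whether one given position
leads to another by moves from large positions.

Now form a finite directed graph. Its vertices are the small positions,
their immediate successors, and a vertex for acceptance. Its edges are
the moves from small positions, together with the pairs of vertices
joined by a sequence of moves from large positions. The oracle lets us
compute this graph. By Lemma~\ref{le:moves}, $C$ is not a code iff
acceptance is reachable in it from an initial position.
\end{proof}

\section{Single Cycles Compute in Rational Bases}\label{sec:base}

By Theorems~\ref{th:lower} and~\ref{th:upper}, the code problem for
every cycle of length at least five is equivalent to $\Reach_1$. This
section shows what a decision procedure for it would have to achieve.

\paragraph*{Rational bases}

Let $p>q\ge2$ be coprime. Call a word $d_1\cdots d_k$ over
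$\{0,\dots,p-1\}$ \emph{admissible} if the numbers
\[
  n_0=0,\qquad n_i=\frac{p\,n_{i-1}+d_i}{q}\quad(1\le i\le k)
\]
are all integers. Up to leading zeros, these words are the
representations of the natural numbers in base $p/q$, introduced by
Akiyama, Frougny and Sakarovitch~\cite{AFS08}. Let $\Base$ be the
problem of deciding, given $p$, $q$ and a finite automaton, whether the
automaton accepts an admissible word.

\begin{prop}\label{pr:base}
$\Base$ reduces to $\Reach_1$.
\end{prop}

\begin{proof}
Replace each transition labelled $d$ by the affine rule
$n\mapsto(pn+d)/q$. From every accepting state, allow a move to a new
final state with a loop which subtracts $1$. Then apply
Lemma~\ref{le:affine}.
\end{proof}

\paragraph*{The base three halves}

For $p/q=3/2$, restricting the digits to $0$ and $1$ forces
$n_i=\lceil 3n_{i-1}/2\rceil$, and $d_i$ is the parity of $n_{i-1}$.
An automaton can first read the representation of a given number $n$
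and then allow only these two digits. So a decision procedure for the
pentagon would decide whether the parity sequence of the orbit of $n$
under $x\mapsto\lceil3x/2\rceil$ has a prefix in a given regular
language. This is the iteration that underlies Mahler's problem on the
powers of $3/2$~\cite{Mah68}. We know of no algorithm for this
question.

\section{Conclusion}

In an independence graph without triangles and squares, two
factorizations of a trace communicate through one register, and every
independent cycle gives that register one multiplier. The next theorem
collects the consequences announced in the introduction.

\begin{thm}\leavevmode
\begin{enumerate}
\item If $G$ has girth at least five, then $\Code(G)$ is Turing
equivalent to $\Reach_{r(G)}$.
\item Let $G$ be triangle-free. Then $\Code(G)$ is decidable if $G$ is
a forest. It is undecidable if $G$ contains a square or has two
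distinct cycles in one component. In all other cases it is Turing
equivalent to $\Reach_1$.
\item For every $g$ there is a planar graph of maximum degree three and
girth at least $g$ whose code problem is undecidable.
\item The graphs with decidable code problem are not characterized by
finitely many forbidden induced subgraphs.
\item If $\Code(G)$ is decidable for some graph $G$ with an induced
cycle of length at least four, then $\Base$ is decidable.
\end{enumerate}
\end{thm}

\begin{proof}
Part~(1) follows from Theorems~\ref{th:lower} and~\ref{th:upper}. For
$r(G)=0$ both problems are decidable, by Proposition~\ref{pr:minsky}.

In a triangle-free graph every square is induced, so the undecidability
of the code problem for the square~\cite{CR87} applies. A component has
two distinct cycles iff its cycle rank is at least two. Hence~(2)
follows from~(1) and Proposition~\ref{pr:minsky}.

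For~(3), join two vertices by three internally disjoint paths of length
$\max(g,3)$. This graph has cycle rank two.

For~(4), suppose that a finite list of forbidden graphs exists. None of
them is a forest, by~(2). A graph from~(3) of sufficiently large girth
then contains none of them, although its code problem is undecidable.

In~(5) the induced cycle cannot be a square, so it has length at least
five. Apply Theorem~\ref{th:lower} to it, and then
Proposition~\ref{pr:base}.
\end{proof}

We have not determined whether $\Reach_1$ is decidable, and
Theorem~\ref{th:upper} does not cover graphs with triangles. By
part~(1), any complete classification of the code problem must also
settle the decidability of $\Reach_1$.

\end{document}
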